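# Crossover length, susceptibility and loss of self-averaging in the three-dimensional random-field Ising model at weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional bimodal random-field Ising model is studied rigorously at the critical temperature of the pure model. We show that the disorder strength $\Delta$ and the size $L$ act through the variable $X=\Delta^2\chi_L$, where $\chi_L$ is the pure critical susceptibility at scale $L$. The boundary influence has its pure order of magnitude for small $X$ and is smaller by a factor of order at least $X^{1/2}$ for large $X$. The averaged susceptibility saturates between $c\Delta^{-2}$ and $C\Delta^{-2}\ln(2/\Delta)$, as predicted by the Fishman–Aharony relation $\phi=\gamma$. Its normalized sample-to-sample variance is of exact order $X^2$ for small $X$. It therefore reaches a level independent of $\Delta$ at the crossover length, however weak the disorder is. The existence of critical exponents is not assumed.

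## 1 Introduction

The random-field Ising model (RFIM) [1] on the cubic lattice is defined by

$$\mathcal H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_x h_x\sigma_x ,\qquad h_x=\Delta\,\theta_x , \tag{1}$$

where $\sigma_x=\pm1$ and the $\theta_x$ are independent fair signs. We write $T_c=1/\beta_c$ for the critical temperature at $\Delta=0$.

Weak disorder is understood on both sides of $T_c$. Order survives at low temperature [2], and in fact at every $T<T_c$, as shown for Gaussian fields by Ding, Liu and Xia [3]. For $T>T_c$, correlations decay exponentially by the inequality of Ding, Song and Sun [4]. At $T_c$ that inequality only bounds the RFIM by the pure model, so it does not detect the disorder.

Malakis and Fytas [5] simulated the model (1) for $L\le24$. They found that the normalized variance of the specific heat peak depends strongly on $\Delta$, and so do the fitted exponents. At $\Delta=0.5$ the variance was nearly zero, and they suggested that self-averaging might hold for weak fields. They regarded their conclusions as tentative and asked for larger systems and for other observables, naming the susceptibility. Later simulations found large fluctuations of the susceptibility at strong disorder [6], while ground-state computations support universality [7].

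Scaling theory [8] attributes such a dependence on $\Delta$ to a crossover. The disorder should take over at the length where $\Delta^2\chi_L\approx1$, so that the crossover exponent $\phi$ equals the pure exponent $\gamma$. In two dimensions the crossover length was established by Ding, Huang and Xia [9], and the weak-disorder scaling limit had been constructed in [10]. We know of no corresponding theorem in three dimensions.

Here we prove three such theorems, using recent estimates for the pure model by Huang and by Li, Mei and Xia [11].

- Theorem 1 identifies the crossover length up to constant factors.
- Theorem 2 gives the saturation value of the susceptibility up to a logarithm.
- Theorem 3 gives the order of its sample-to-sample fluctuations up to the crossover length. It shows that there is no threshold in $\Delta$ below which they stay small at all sizes.

These theorems are statements at the temperature $T_c$. They do not describe the specific heat peaks themselves, or the exponents on the disordered critical line.

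Section 2 develops the necessary tools. The theorems are stated and proved in Sect. 3, where their bearing on the phase diagram is also discussed. Section 4 concludes.

## 2 Analytical techniques

### 2.1 The pure model

Unless stated otherwise, $\beta=\beta_c$, $0<\Delta\le1$ and $\varepsilon=\beta\Delta$. Square brackets denote the disorder average, and $\|\cdot\|_p$ is the corresponding $L^p$ norm. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $\Delta$ or on any length.

Let $|x|$ be the maximum norm, $\Lambda_r=\{|x|\le r\}$ and $\partial\Lambda_r=\Lambda_{r+1}\setminus\Lambda_r$. Let $\mu_0$ be the pure critical state on $\mathbb Z^3$, and set

$$G(x)=\mu_0(\sigma_0\sigma_x),\quad g(r)=G(re_1),\quad \chi_r=\sum_{x\in\Lambda_r}G(x),\quad \pi(r)=\langle\sigma_0\rangle^+_{\Lambda_r}.$$

We use the Griffiths, FKG, GHS and Messager–Miracle-Solé inequalities freely. By GHS, the magnetization in nonnegative fields is subadditive in the field and is at most its linear response.

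We also use the inequality of [4, Theorem 1.1 and Corollary 1.3]. In any finite ferromagnet, for any real field $f$ and any field $k$ with values in $[0,\infty]$,

$$\langle\sigma_o\rangle_{f+k}-\langle\sigma_o\rangle_{f-k}\le 2\langle\sigma_o\rangle_{k},\qquad \langle\sigma_x;\sigma_y\rangle_f\le\langle\sigma_x\sigma_y\rangle_0 . \tag{2}$$

The following published facts about the critical model on $\mathbb Z^3$ hold for $1\le r\le R$.

- **(P1)** $\sum_{x\in\Lambda_r}G(x)^2\lesssim r^3g(r)^2$. This is Huang's bubble bound, stated as (UB) in [11].
- **(P2)** $\pi(r)\asymp g(r)^{1/2}$ [11, Proposition 1.3].
- **(P3)** $\mu^+_{\Lambda_{4r}}(E)\lesssim\mu_0(E)$ for every event $E$ in $\Lambda_r$ [11, Eq. (3.10), combined with (P2)].
- **(P4)** $\chi_R/R^2\lesssim\chi_r/r^2$ [12, Theorem 5.6].

Since $g(|x|_1)\le G(x)\le g(|x|)$, the sum in (P1) is at least $cr^3g(r)^2$, and $\chi_r\gtrsim r^3g(r)$. Cauchy–Schwarz, monotonicity of that sum in $r$, and (P4) then give

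$$\chi_r\asymp r^3g(r),\qquad (r/R)^{3/2}\lesssim \frac{g(R)}{g(r)}\lesssim \frac rR . \tag{3}$$

In particular $G(x)\asymp g(|x|)$, $\pi(r)\lesssim r^{-1/2}$ and $\chi_R/\chi_r\gtrsim(R/r)^{3/2}$.

### 2.2 A separation inequality

The first lemma adapts an idea of [11]: cancel the magnetization on a separating layer by a field, and then change the couplings at fixed means.

**Lemma 1.** *Consider a zero-field ferromagnet on a finite set $V$, with correlation matrix $\mathsf C$. For $P\subset V$, let $\mathsf C^P$ be the correlation matrix of the model restricted to $P$, extended by zeros. For $B\subset V$ and $f\ge0$,*

$$f\cdot \mathsf Cf-f\cdot \mathsf C^{V\setminus B}f\le\sup_k\frac{(k\cdot \mathsf Cf)^2}{k\cdot \mathsf Ck}, \tag{4}$$

*where $k\neq0$ ranges over the nonnegative vectors supported on $B$.*

*Proof.* Fix a vector $p$ and put $w=\mathsf C^{-1}p$. Expanding the second inequality of (2) in the field $sw$ to order $s^2$ gives

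$$\langle\sigma_x\sigma_y;(w\cdot\sigma)^2\rangle\le2p_xp_y.$$

The left side equals $-\partial(p\cdot \mathsf C^{-1}p)/\partial J_{xy}$, where $J_{xy}$ is the coupling. Hence

$$p\cdot \mathsf C^{-1}p+2\sum_{\langle xy\rangle}J_{xy}p_xp_y\quad\text{is nondecreasing in each }J_{xy}. \tag{5}$$

Let $q$ be the minimum of $(f-k)\cdot \mathsf C(f-k)$ over $k\ge0$ supported on $B$. It equals $f\cdot \mathsf Cf$ minus the supremum in (4). At the minimizer, $p=\mathsf C(f-k)$ satisfies $p\le0$ on $B$ and $k\cdot p=0$. Therefore $q=f\cdot p=p\cdot \mathsf C^{-1}p$.

Put $P=\{p>0\}\subset V\setminus B$, and delete the edges between $P$ and its complement. On these edges $p_xp_y\le0$, so (5) gives $p\cdot \mathsf C^{-1}p\ge p_P\cdot(\mathsf C^P)^{-1}p_P$, with the inverse taken on $P$. Also $f\cdot p\le f_P\cdot p_P$. Thus

$$q=2f\cdot p-p\cdot \mathsf C^{-1}p\le 2f_P\cdot p_P-p_P\cdot(\mathsf C^P)^{-1}p_P\le f\cdot \mathsf C^Pf\le f\cdot \mathsf C^{V\setminus B}f .$$

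The last step is Griffiths' inequality. ∎

For $r<R$, identify all spins of $\Lambda_r$ to a single spin $u$, and all spins of $\partial\Lambda_R$ to a single spin $v$. Let $\rho(r,R)=\langle\sigma_u\sigma_v\rangle$ in zero field. This is the crossing probability of the annulus in the Fortuin–Kasteleyn (FK) representation. It is nonincreasing in $R$.

**Lemma 2.** *There is an integer $\lambda\geq2$ such that, for all $r\ge1$:*

*(a) $\rho(r,\lambda r)\le\frac12$;*

*(b) $\big\langle(\sum_{x\in\Lambda_r}\sigma_x)^2\big\rangle\gtrsim r^3\chi_r$ in the pure model on $\Lambda_{\lambda r}$ with free boundary conditions.*

*Proof.* (a) Let $s_j=8^jr$ and $S_j=\{|x|=s_j\}$ for $1\le j\le n$. For $f\ge0$, let $N_j(f)$ be the maximum of $k\cdot f$ over all $k\ge0$ supported on $S_j$ with $k\cdot Gk=1$. Since $G\ge g(6s_j)$ between points of $S_j$, every such $k$ has total mass at most $Cg(s_j)^{-1/2}$.

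Let $E$ be the event that $\sigma\equiv+1$ on $\Lambda_r$, and let $f_r(x)=\mu_0(\sigma_x\mid E)$. Choose $k_j$ attaining $N_j(f_r)$. For $i<j$, (3) gives

$$k_i\cdot Gk_j\lesssim \big(g(s_j)/g(s_i)\big)^{1/2}\lesssim8^{-(j-i)/2}.$$

So $Y=\sum_jk_j\cdot\sigma$ satisfies $\mu_0(Y^2)\lesssim n$.

By FKG and (P3), the probability of $E$ given the spins outside $\Lambda_{4r}$ is at most $C\mu_0(E)$. Hence

$$\sum_{j=1}^nN_j(f_r)=\mu_0(Y\mid E)\lesssim\mu_0(|Y|)\lesssim\sqrt n .$$

Fix $j$ with $N_j(f_r)\lesssim n^{-1/2}$, and take $R=\lambda r\ge4s_n$.

We apply Lemma 1 to the identified model, with $f=\delta_u+\delta_v$ and $B=S_j$. The left side of (4) is $2\rho(r,R)$. On $S_j$ we have $\mathsf C\ge G$. For $x\in S_j$, both $\langle\sigma_u\sigma_x\rangle$ and $\langle\sigma_v\sigma_x\rangle$ are at most the magnetization at $x$ when $\sigma_u=\sigma_v=+1$. By subadditivity this magnetization is at most $f_r(x)+C\pi(R)$. Therefore

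$$\rho(r,R)^{1/2}\lesssim N_j(f_r)+\frac{\pi(R)}{g(s_j)^{1/2}}\lesssim n^{-1/2}+(8^n/\lambda)^{1/2}.$$

Choose first $n$ and then $\lambda$ large.

(b) Apply Lemma 1 in a free cube increasing to $\mathbb Z^3$, with $f$ the indicator of $\Lambda_r$ and $B=\partial\Lambda_{\lambda r}$. In the limit, $f\cdot Gf\gtrsim r^6g(r)$. The right side of (4) is at most

$$C\,\frac{(r^3g(\lambda r))^2}{g(\lambda r)}\le \frac{C'r^6g(r)}{\lambda},$$

with $C'$ independent of $\lambda$. Increase $\lambda$ if necessary. ∎

### 2.3 Surface tension and boundary influence

In the RFIM on $x+\Lambda_L$ with plus and minus boundary conditions, define

$$K_x^L=\tfrac12\big(\langle\sigma_x\rangle^+-\langle\sigma_x\rangle^-\big),\qquad m(L)=[K_0^L].$$

The half-difference decreases when the domain grows, and $K_x^L\le\pi(L)$ by (2).

Let $\Gamma(x,y)=\langle\sigma_x;\sigma_y\rangle\ge0$ in any system containing the cubes $x+\Lambda_r$ and $y+\Lambda_r$, where $|x-y|\ge2r+2$. Given the spins outside these cubes, $\sigma_x$ and $\sigma_y$ are independent. Their conditional means lie in intervals of lengths $2K_x^r$ and $2K_y^r$, which depend on disjoint sets of fields. Hence

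$$\Gamma(x,y)\le K_x^rK_y^r\le\pi(r)^2,\qquad[\Gamma(x,y)]\le m(r)^2 . \tag{6}$$

Let $F(\xi,\zeta)$ be the logarithm of the partition function of $\Lambda_R\setminus\Lambda_r$, with spins $\xi$ on $\partial\Lambda_R$ and $\zeta$ on $\Lambda_r$. Following Aizenman, Harel and Peled [13], define the surface tension

$$\tau(r,R)=F(+,+)+F(-,-)-F(+,-)-F(-,+).$$

It does not depend on the fields in $\Lambda_r$. In the identified model, changing $\sigma_v$ from $-$ to $+$ raises the effective field on $u$ by $\tau/2$. Add a field at $u$ that makes the two effective fields equal to $\pm\tau/4$. Then (2) gives, for every realization,

$$\tanh\big(\tau(r,R)/4\big)\le\rho(r,R). \tag{7}$$

By Lemma 2, $e^{\tau(r,R)}\le9$ when $R\ge\lambda r$.

By FKG, $F(\xi,\zeta)+F(-,-)-F(\xi,-)-F(-,\zeta)$ lies in $[0,\tau]$. So for $R\ge\lambda r$ and any two boundary conditions on $\partial\Lambda_R$, the marginals on $\Lambda_r$ obey

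$$\mu^{\xi}(\zeta)\le81\,\mu^{\xi'}(\zeta). \tag{8}$$

The same bound holds for mixtures of boundary conditions.

The next lemma is the Aizenman–Wehr argument [14], in a form suited to bimodal fields.

**Lemma 3.** *For $1\le r<R$,*

$$m(R+r)\lesssim\frac{[\tau(r,R)]}{\varepsilon\, r^{3/2}} .$$

*Proof.* Fix the fields outside $\Lambda_r$, and let $\Phi=\ln(Z^+/Z^-)$ in $\Lambda_R$. As the inner fields vary, $\Phi$ stays between the extreme values of $F(+,\zeta)-F(-,\zeta)$. These form a fixed interval of length $\tau$.

The derivative of $\Phi$ in $\beta h_x$ is $2\kappa_x=\langle\sigma_x\rangle^+-\langle\sigma_x\rangle^-$, and $\kappa_x\ge K_x^{R+r}$ for $x\in\Lambda_r$. As a function of $s=\beta h_x$, it has the form $\tanh(s+a)-\tanh(s+b)$. It therefore varies by at most a factor $e^{4\varepsilon}$ on $[-\varepsilon,\varepsilon]$. Averaging over the inner fields only, we obtain

$$2\varepsilon e^{-4\varepsilon}\sum_{x\in\Lambda_r}[\kappa_x]\le\Big[\Phi\sum_{x\in\Lambda_r}\theta_x\Big]\le\frac\tau2|\Lambda_r|^{1/2}.$$

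Now average over the remaining fields. ∎

We also need a bound in the opposite direction. It combines an estimate of Simon–Lieb type [15] with the differential inequality of Duminil-Copin and Tassion [16].

**Lemma 4.** *For large $R$ and $r=\lfloor R/(2\lambda^2)\rfloor$,*

$$[\tau(r,2R+1)]\lesssim R^{5/4}\,m(R).$$

*Proof.* Put $s=\lambda r$ and $I=\Lambda_{s+1}$, so that $\lambda(s+1)\le R$. Let $\mu^\pm$ be the two measures on $\Lambda_{2R+1}$. Let $D$ be the total variation distance between their marginals on $I$.

*Step 1: $\tau(r,2R+1)\lesssim D$.* The density $f=d\mu^+/d\mu^-$ on $I$ depends only on the spins of $\partial\Lambda_s$. For a configuration $\zeta$ on $\Lambda_r$, (8) gives

$$\Big|\frac{\mu^+(\zeta)}{\mu^-(\zeta)}-1\Big|=|\mu^-(f-1\mid\zeta)|\le81\,\mu^-(|f-1|)=162\,D .$$

This ratio lies in $[1/9,9]$, and $\tau$ is the difference of its logarithms at $\zeta\equiv+$ and $\zeta\equiv-$. The claim follows.

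*Step 2: choice of a separating set.* Identify $I$ to one spin $u$. For $I\subset S\subset\Lambda_R$, define in the pure model on $S$ at inverse temperature $b$

$$\psi_b(S)=\sum_{x\in S,\ y\notin S,\ x\sim y}\langle\sigma_u\sigma_x\rangle_{S,b}.$$

Let $\rho_b\le\frac12$ denote $\rho(s+1,R)$ at inverse temperature $b\in[\beta_c/2,\beta_c]$.

In the FK representation, $d\rho_b/db$ is at least a positive constant times the sum over edges $e$ of the covariance between $\{u\leftrightarrow v\}$ and $\{e\text{ open}\}$. Couple monotonically the measures conditioned on $e$ open and on $e$ closed. This shows that each covariance is at least $c\,\mathbb P(e\text{ is closed and pivotal})$.

Now condition on the cluster of $v$, on the event that it misses $u$. Its complement $S$ carries the free FK measure, and the conditional mean number of closed pivotal edges is $\psi_b(S)$. Hence

$$\frac{d\rho_b}{db}\gtrsim(1-\rho_b)\min_S\psi_b(S).$$

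Integrate over $[\beta_c-\delta,\beta_c]$ with $\delta=R^{-5/4}$. We find a deterministic $b$ in this interval and a deterministic $S$ with

$$\psi_b(S)\lesssim R^{5/4}. \tag{9}$$

*Step 3: bound on $D$.* Consider the edges $e=xy$ that meet $S$ and are not contained in $I$. Put $\delta_e=\beta_c-b$ if $e\subset S$, and $\delta_e=\beta_c$ otherwise. Lower the coupling of $e$ by $\delta_e$, and add an auxiliary spin $w_e$ coupled to $x$ and $y$ with strength $a_e$, where $\cosh2a_e=e^{2\delta_e}$. This leaves the law of $\sigma$ unchanged, and $a_e^2\lesssim\delta_e$.

The enlarged model is ferromagnetic, so the auxiliary spins under $\mu^\pm$ admit a coupling with $w^+\ge w^-$. The conditional mean of $w_e$ given $\sigma$ is $\frac12(\sigma_x+\sigma_y)\tanh2a_e$. Therefore

$$\big[\mathbb P(w_e^+\ne w_e^-)\big]\le a_e\,[K_x^R+K_y^R]=2a_e\,m(R). \tag{10}$$

Given $w^\pm$, the set $S$ is decoupled from its complement. The two conditional models on $S$ have fields $f'\pm k$, where $f'$ is some real field and

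$$k_x=\sum_{e\ni x}a_e\mathbf 1\{w^+_e\ne w^-_e\}.$$

By FKG, the ratio of their marginals on $I$ is an increasing function. Let $\tau'$ be the oscillation of its logarithm, which is attained between the two constant configurations. The argument leading to (7), followed by GHS, gives

$$\tanh(\tau'/4)\le\langle\sigma_u\rangle_{S,b,k}\le\sum_xk_x\langle\sigma_u\sigma_x\rangle_{S,b}.$$

The total variation distance of these marginals is at most $\min(1,\tau')\le5\tanh(\tau'/4)$. Average over the coupling and the disorder, using (10). Only $O(R^2)$ of the modified edges meet $I$, so

$$[D]\lesssim m(R)\Big(\psi_b(S)+\delta R^2+\delta\sum_{x\in S\setminus I}\langle\sigma_u\sigma_x\rangle_{S,b}\Big).$$

At distance $d$ from $I$, the last summand is at most $\pi(d-1)\lesssim d^{-1/2}$. The sum is thus $O(R^{5/2})$, and (9) completes the proof. ∎

### 2.4 Expansion in the random field

We use a polynomial chaos expansion, as in [10]. Let $V$ be either the torus of side $L$ or the free cube $\Lambda_L$. In this subsection $\langle\cdot\rangle$ refers to zero field. For nonempty $W\subset V$, put

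$$M=\frac1{v}\sum_{x\in W}\sigma_x,\qquad v^2=\Big\langle\Big(\sum_{x\in W}\sigma_x\Big)^2\Big\rangle ,$$

and let $t=\tanh\varepsilon$ and

$$U_{xy}=\langle M^2\sigma_x\sigma_y\rangle-\langle\sigma_x\sigma_y\rangle-2\langle M\sigma_x\rangle\langle M\sigma_y\rangle .$$

**Lemma 5.** *If $X=\Delta^2\chi_L$ is small enough, the thermal variance of $M$ in the random field satisfies*

$$\|\operatorname{Var}_h(M)-1-Q\|_2\lesssim X^2,\qquad\|Q\|_2\lesssim X,$$

*where*

$$Q=t^2\sum_{\{x,y\},\,x\ne y}U_{xy}\theta_x\theta_y-t^2\sum_x\langle M\sigma_x\rangle^2 .$$

*Proof.* For $j=0,1,2$, put

$$Y_j=\Big\langle M^j\prod_x(1+t\theta_x\sigma_x)\Big\rangle=\sum_{S\subset V}t^{|S|}\langle M^j\sigma_S\rangle\,\theta_S ,$$

where $\sigma_S$ and $\theta_S$ are products over $S$. Then $\operatorname{Var}_h(M)=Y_2/Y_0-Y_1^2/Y_0^2$. This variance lies in $[0,1]$ by (2). Let $Y_{j,n}$ be the part of $Y_j$ with $|S|=n$. It vanishes unless $n-j$ is even.

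Let $\varphi,\varphi'$ be independent centered Gaussian fields with covariance $\langle\sigma_x\sigma_y\rangle$. This covariance is at most $CG(x-y)$: on the torus by (6) at zero field, with $x-y$ taken of minimal length, and in the cube by Griffiths' inequality. By (P1) and (3),

$$\mathbb E(\varphi\cdot\varphi')^2=\sum_{x,y}\langle\sigma_x\sigma_y\rangle^2\lesssim\chi_L^2 .$$

Newman's Gaussian inequality [17] bounds each spin correlation by the corresponding moment of $\varphi$. Together with Cauchy–Schwarz, it gives

$$\|Y_{j,n}\|_2^2\le\frac{t^{2n}}{n!}\,\mathbb E\big[M(\varphi)^jM(\varphi')^j(\varphi\cdot\varphi')^n\big]\le\frac{3t^{2n}}{n!}\big(\mathbb E(\varphi\cdot\varphi')^{2n}\big)^{1/2}.$$

By Gaussian hypercontractivity [18], the last factor is at most $(Cn\chi_L)^n$. Hypercontractivity for random signs [18] then gives

$$\|Y_{j,n}\|_8\le2\,(CX)^{n/2}.$$

Summing over $n$, we have the following estimates in $L^8$:

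$$Y_0=1+Y_{0,2}+O(X^2),\quad Y_1=Y_{1,1}+O(X^{3/2}),\quad Y_2=1+Y_{2,2}+O(X^2).$$

Direct expansion shows that $Q=Y_{2,2}-Y_{0,2}-Y_{1,1}^2$, so $\|Q\|_4\lesssim X$. On the event $\{Y_0\ge\frac12\}$,

$$\big|\operatorname{Var}_h(M)-1-(Y_2-Y_0)+Y_1^2\big|\le6\,|Y_0-1|\,\big(|Y_2-Y_0|+Y_1^2\big).$$

By Hölder's inequality, the right side is $O(X^2)$ in $L^2$, and so is $Y_2-Y_0-Y_1^2-Q$. The complementary event has probability $O(X^8)$. It contributes $O(X^2)$, because the variance is bounded and $\|Q\|_4\lesssim1$. ∎

## 3 Results and analysis

### 3.1 Definitions and the crossover length

Define the crossover variable and the crossover length by

$$X=\Delta^2\chi_L,\qquad \ell_\Delta=\min\{L\ge1:\Delta^2\chi_L\ge1\}.$$

By (3), $\Delta^{-1}\lesssim\ell_\Delta\lesssim\Delta^{-4/3}$. If the pure exponent $\eta$ exists, then $\ell_\Delta=\Delta^{-2/(2-\eta)+o(1)}$.

**Theorem 1.** *There is $X_0>0$ such that, at $T=T_c$ and for all $L\ge1$,*

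$$m(L)\asymp\pi(L)\quad\text{if }X\le X_0, \tag{11}$$

$$m(L)\lesssim\frac1{\Delta L^{3/2}}\asymp\frac{\pi(L)}{\sqrt X}, \tag{12}$$

$$m(3L)\lesssim\frac{m(L)}{\Delta L^{1/4}}. \tag{13}$$

*In particular, for every $\Delta>0$, $m(L)$ decays faster than any power of $L$.*

*Proof.* Apply Lemma 3 with $r=\lfloor L/(\lambda+1)\rfloor$ and $R=\lambda r$. Since $\tau\le\ln9$, this gives (12). Lemmas 3 and 4 together give (13). Both bounds are trivial for bounded $L$. Iterating (13) gives the last assertion.

For (11) only the lower bound needs proof. Let $M_r=\sum_{x\in\Lambda_r}\sigma_x$, and consider any torus of side at least $2\lambda r+3$. We claim that

$$[\operatorname{Var}_h(M_r)]\gtrsim r^3\chi_r\qquad\text{if }\Delta^2\chi_r\text{ is small enough}. \tag{14}$$

In the free cube $\Lambda_{\lambda r+1}$, Lemmas 2(b) and 5 show that $\operatorname{Var}_h(M_r)\gtrsim r^3\chi_r$ with probability at least $\frac12$. In both this cube and the torus, the marginal on $\Lambda_r$ is a mixture over boundary conditions on $\partial\Lambda_{\lambda r}$. A variance is the minimum over $a$ of the mean of $(M_r-a)^2$. By (8), the variance on the torus is therefore at least $1/81$ of that in the cube. This proves (14).

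Take $r=nL$, and split the pairs in $\operatorname{Var}_h(M_r)$ at distance $2L+2$. By (6) and (14),

$$r^3\chi_r\lesssim r^3\chi_L+r^6m(L)^2 .$$

Since $\chi_r\gtrsim n^{3/2}\chi_L$, a large fixed $n$ absorbs the first term on the right. Thus $m(L)^2\gtrsim g(r)\asymp\pi(L)^2$. The condition in (14) holds if $X_0$ is small enough. ∎

Hence $m(L)/\pi(L)$ is bounded away from zero when $L/\ell_\Delta$ is small, and tends to zero when $L/\ell_\Delta\to\infty$.

### 3.2 Scaling behavior of the susceptibility

On the torus of side $L\ge3$, with $N=L^3$ sites, the susceptibility of a sample is

$$\chi_L^h=\frac1N\operatorname{Var}_h\Big(\sum_x\sigma_x\Big)=\frac1N\sum_{x,y}\Gamma(x,y).$$

**Theorem 2.** *At $T=T_c$,*

$$\min\{\chi_L,\ \Delta^{-2}\}\ \lesssim\ [\chi_L^h]\ \lesssim\ \min\{\chi_L,\ \Delta^{-2}\ln(2/\Delta)\}. \tag{15}$$

*Proof.* By (13), there is $R_*\asymp\Delta^{-4}$ such that $m(3R)\le m(R)/9$ for $R\ge R_*$. Together with (12), this gives

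$$m(R)\lesssim\Delta^{-1}R^{-3/2}\min\{1,(R_*/R)^{1/2}\}.$$

For $|x|\ge4$, use (6) with $r=\lfloor|x|/2\rfloor-1$:

$$[\Gamma(0,x)]\lesssim\min\Big\{g(|x|),\ \frac1{\Delta^2|x|^3},\ \frac{R_*}{\Delta^2|x|^4}\Big\}. \tag{16}$$

The first bound sums to $O(\chi_L)$. The other two, used below and above $R_*$ respectively, sum to $O(\Delta^{-2}\ln(2/\Delta))$.

For the lower bound, let $r$ be the largest integer to which (14) applies. By (3), $\chi_r\gtrsim\min\{\chi_L,\Delta^{-2}\}$. Since $\Gamma\ge0$, translation invariance gives

$$[\chi_L^h]\ge\frac{[\operatorname{Var}_h(M_r)]}{|\Lambda_r|}\gtrsim\chi_r .$$

If no such $r\geq1$ exists, the left side of (15) is bounded, and $\Gamma(0,0)\ge c$ suffices. ∎

The scaling form of [8] is $[\chi]=|t_0|^{-\gamma}\mathcal F(\Delta^2/|t_0|^{\phi})$, with $t_0=T/T_c-1$. At $T_c$ it gives $[\chi]\sim\Delta^{-2\gamma/\phi}$. Theorem 2 proves that $[\chi_L^h]=\Delta^{-2+o(1)}$ uniformly in $L\ge\ell_\Delta$. This is the prediction $\phi=\gamma$, in a form that does not presuppose that either exponent exists.

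### 3.3 The property of self-averaging

We use the same measure of self-averaging as [5], which goes back to [19]:

$$R_\chi(L,\Delta)=\frac{[(\chi_L^h)^2]-[\chi_L^h]^2}{[\chi_L^h]^2}.$$

**Theorem 3.** *Let $T=T_c$.*

*(a) There are $L_0$ and $X_1>0$ such that*

$$R_\chi(L,\Delta)\asymp\Delta^4\chi_L^2\qquad\text{whenever }L\ge L_0\text{ and }\Delta^2\chi_L\le X_1 . \tag{17}$$

*In particular, for every small $\Delta$ there is $L\asymp\ell_\Delta$ with $R_\chi(L,\Delta)\ge c$, where $c>0$ does not depend on $\Delta$.*

*(b) For each fixed $\Delta>0$, $R_\chi(L,\Delta)\to0$ as $L\to\infty$.*

*Proof.* (a) Apply Lemma 5 with $W$ the whole torus. By (6), Lemma 2(b) and Griffiths' inequality, $v^2\asymp N\chi_L$. Lemma 5 gives $R_\chi\lesssim X^2$, and it reduces the lower bound to $\operatorname{Var}(Q)\gtrsim X^2$.

Let $\kappa=\langle M^4\rangle-3$ in zero field. Then $\sum_{x,y}U_{xy}=v^2\kappa$ and $U_{xx}=-2v^2/N^2$. By Cauchy–Schwarz,

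$$\operatorname{Var}(Q)=\frac{t^4}2\sum_{x\ne y}U_{xy}^2\ge\frac{t^4v^4}{2N^2}\Big(\kappa+\frac2N\Big)^2\asymp X^2\Big(\kappa+\frac2N\Big)^2 .$$

It remains to bound $|\kappa|$ from below. Non-Gaussian behavior of the critical magnetization is known from [11], and we give a short argument for the torus.

By the Lee–Yang theorem [17],

$$\langle e^{zM}\rangle=\prod_j(1+z^2/\alpha_j^2),\qquad 2\sum_j\alpha_j^{-2}=1,\qquad \kappa=-12\sum_j\alpha_j^{-4},$$

with $\alpha_j$ real. So in the uniform field $z/v$, where $z>0$,

$$\langle M\rangle_z=\sum_j\frac{2z}{\alpha_j^2+z^2}\ge z-\frac{|\kappa|}6z^3 .$$

For an upper bound, impose plus boundary conditions on $\Lambda_s$ and integrate (2) in the field, as in [20]. The magnetization per site is then at most $\pi(s)+\chi_sz/v$, so

$$\langle M\rangle_z\le\frac{N\pi(s)}v+\frac{N\chi_s}{v^2}\,z .$$

Take $s=\lfloor aL\rfloor$ with $a>0$ small and fixed. By (3), the coefficient of $z$ is at most $\frac12$, and the first term is at most a constant $C_a$. The choice $z=4C_a$ gives $|\kappa|\ge c$ for large $L$. This proves (17). The last assertion of (a) follows by taking the largest $L$ with $X\le X_1$.

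(b) By (6) and $K\le1$, we have $\|\Gamma(x,y)\|_2\le m(\lfloor|x-y|/2\rfloor-1)$, which is summable by Theorem 1. The pairs with $|x-y|>n$ therefore contribute to $\chi_L^h$ a term that is small in $L^2$ for large $n$, uniformly in $L$.

For the remaining pairs, replace $\Gamma(x,y)$ by the covariance in $x+\Lambda_k$ with plus boundary conditions. By monotone coupling the error is at most $C(K_x^{k-n}+K_y^{k-n})$, which tends to zero in $L^2$ as $k\to\infty$. The new terms are bounded and have a finite range of dependence. Their spatial average thus has variance $O(1/N)$ for fixed $n$ and $k$. Since $[\chi_L^h]\ge c$, the claim follows. ∎

At fixed $L$, the ratio $R_\chi$ vanishes like $\Delta^4$. At fixed small $\Delta$, it grows like $\chi_L^2$, reaches a level independent of $\Delta$ near $\ell_\Delta$, and finally returns to zero. A small value measured on lattices of limited size therefore does not show that the fluctuations remain small on larger ones.

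### 3.4 Phase diagram and universality aspects

Two further consequences are immediate.

First, the averaged specific heat at $T_c$ saturates for every $\Delta>0$. The functions $7\sum_x\sigma_x\pm\mathcal H$ are increasing, so FKG gives $\operatorname{Var}_h(\mathcal H)\le49N\chi^h_L$. By Theorem 2, the averaged specific heat is $O(\Delta^{-2}\ln(2/\Delta))$ uniformly in $L$.

Second, the proofs of (7) and Lemma 3 are valid for any $\beta\in[\beta_c,2\beta_c]$. Suppose that the pure crossing probability $\rho(r,\lambda r)$ at such a $\beta$ is at most $\frac12$, so that $r$ lies within the finite-size correlation length. Then the spontaneous magnetization of the RFIM satisfies

$$\lim_{L\to\infty}m(L)\lesssim\frac{1}{\Delta r^{3/2}}\asymp\frac{\pi(r)}{(\Delta^2\chi_r)^{1/2}},$$

where $\pi(r)$ and $\chi_r$ are the critical quantities. Once $\Delta^2\chi_r$ is large, the order parameter is a small fraction of the natural pure scale $\pi(r)$.

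These results also bear on the exponents fitted in [5]. Each value of $\Delta$ has its own length $\ell_\Delta$, so fits over a common range of $L$ probe different ranges of $X$. A drift of the fitted exponents with $\Delta$ is then to be expected even if universality holds. This is an interpretation and not a proof of universality.

## 4 Concluding remarks

At the pure critical temperature, we have identified the length beyond which a weak bimodal field controls the three-dimensional Ising model. We have also obtained the saturation value $\Delta^{-2+o(1)}$ of the susceptibility and the law $R_\chi\asymp\Delta^4\chi_L^2$. For the susceptibility at $T_c$, these results turn the dependence of self-averaging on disorder strength and size, observed in [5] for the specific heat peaks, into a proved scaling law. They show that weak disorder only postpones the large fluctuations to sizes of order $\ell_\Delta$.

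Three questions remain open.

1. We expect that the logarithm in (15) can be removed. It arises because Lemma 4 improves on (12) only beyond the length $\Delta^{-4}$.
2. We have not proved the shift law $T_c-T_c(\Delta)\sim\Delta^{2/\gamma}$. Its exponent, about $1.62$, differs from the value $2.29$ fitted in [5] over a wide range of $\Delta$.
3. An analogue of (17) for the specific heat peaks would need information on energy correlations of the pure model that (P1)–(P4) do not provide.
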